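\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}^+([0,1])}
\newcommand{\Bu}{B^{\mathrm{u}}_{\epsilon}}
\newcommand{\real}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}

\title{An elementary proof that short ropes model the classifying space of long knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moriya and Sakai proved Mostovoy's conjecture that the space of \emph{short ropes} has the weak homotopy type of the classifying space of the category of long knots in $\R^3$. We give a shorter proof, which yields a homotopy equivalence. It rests on four explicit homotopies and uses no space of non-compact manifolds. Length matters only in the last homotopy, a linear interpolation between a rope and a monotone path on the axis.
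\end{abstract}

\maketitle

\section{Introduction}

A \emph{long knot} is a smooth copy of $\R$ in $\R^3$ which agrees with the $x$--axis outside a compact set. Placing long knots end to end gives a topological monoid $\M$. If the two ends may run along any lines parallel to the axis, it gives a topological category $\K$. No nontrivial knot has an inverse, so it is natural to pass to the group completion, the loop space of the classifying space. See Budney \cite{Budney} for the homotopy type of the space of long knots itself.

Mostovoy \cite{Mostovoy} proposed a geometric model for this classifying space. Let $B_\epsilon$ be the space of smooth embeddings $[0,1]\hookrightarrow\R^3$ that run from $(0,0,0)$ to $(1,0,0)$ and have length less than $1+\epsilon$. The elements of $B_2$ are the \emph{parametrized short ropes}. Mostovoy showed that the spaces $B_\epsilon$ with $0<\epsilon\le2$ all have the same homotopy type, that their fundamental group is the Grothendieck group of knots, and he asked whether they are classifying spaces for long knots. Moriya and Sakai \cite[Theorem~1.1]{MS} answered this by proving that $B_2$ is weakly equivalent to $B\K$. We give a simpler proof of their theorem, in the following slightly stronger form.

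\begin{thm}[Corollary~\ref{cor:main}]\label{thm:main}
For $0<\epsilon\le2$, the space $B_\epsilon$ is homotopy equivalent to $B\K$ and to $B\M$.
\end{thm}

Like Moriya and Sakai, we pass through the space $R$ of \emph{reducible ropes}. These have arbitrary length, but cross some plane $x=t$ with $0<t<1$ exactly once and transversely. We call such a $t$ a \emph{cut}.

\begin{thm}[Theorems~\ref{thm:R=BK} and \ref{thm:tighten}]
The space $R$ is homotopy equivalent to $B\K$ and to $B\M$. For $0<\epsilon\le2$, forgetting the parametrization is a homotopy equivalence $B_\epsilon\to R$.
\end{thm}

The proof in \cite{MS} goes through a space of non-compact manifolds and six topological posets. It uses the straightening lemma and the lifting argument of Galatius and Randal-Williams \cite{GRW} three times each, once under a constraint on the length, and it quotes a contractibility lemma of Mostovoy. Two observations remove most of this. First, length is a convex function, so one linear homotopy deforms all of $R$ into short ropes (Theorem~\ref{thm:tighten}). Length can therefore be ignored everywhere else. Second, a rope with straight cuts is the same thing as a list of long knots together with a contractible amount of extra data (Proposition~\ref{prop:cut}). So ropes can be compared with the nerve of $\K$ directly. The manifold space model of \cite[Theorem~1.2]{MS} is not needed, and we do not discuss it. Apart from calculus and partitions of unity, we quote only Segal's lemma on levelwise equivalences.

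Several ideas below are borrowed. Resolving a space by its cuts, and then passing to straight cuts, is the method of \cite{GRW} and \cite{MS}. Sections built from partitions of unity go back to Segal \cite{Segal68}, and the description of realizations by step functions is found in Besser \cite{Besser} and Drinfeld \cite{Drinfeld}. The formulas in Proposition~\ref{prop:pinch} and Lemma~\ref{lem:W} are variants of the squeezing and the retraction in Mostovoy's proof of \cite[Lemma~10]{Mostovoy}. Mostovoy also tightens short ropes, by squeezing them towards the axis and then stretching the axis along the cuts. Theorem~\ref{thm:tighten} makes these two motions at once, and convexity replaces his estimates.

\section{Reducible ropes and the classifying space of long knots}

\subsection{Notations}\label{ss:notation}
We write $\R^3=\R\times V$ with $V=\R^2$, and denote its points by $(x,y)$. We fix a smooth non-decreasing function $\chi\colon\R\to[0,1]$ with $\chi(x)=0$ for $x\le1/3$ and $\chi(x)=1$ for $x\ge2/3$.

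A homotopy $H_s\colon Z\to Z$ \emph{deforms $Z$ into} a subspace $A$ if $H_0=\id$, $H_1(Z)\subset A$, and $H_s(A)\subset A$ for all $s$. In this case $H_1$ is a homotopy inverse to the inclusion of $A$.

An \emph{arc} is a smooth embedding $[0,1]\hookrightarrow\R\times V$ taken modulo $\Diff$. We represent an arc $r$ by its constant speed parametrization $r=(\xi,\eta)$, and write $l(r)$ for its length. Reparametrization to constant speed is continuous in the $C^\infty$--topology. Hence the space of arcs is metrizable, and the space of embeddings is its product with the convex set $\Diff$. Formulas for arcs below are always understood to be followed by this reparametrization.

\begin{defn}
A \emph{rope} is an arc $r=(\xi,\eta)$ from $(0,0)$ to $(1,0)$. A number $t\in(0,1)$ is a \emph{cut} of $r$ if $\xi^{-1}(t)$ is a single point $u$ and $\xi'(u)\ne0$. The cut is \emph{straight} if $\eta$ vanishes near $u$. A rope is \emph{reducible} if it has a cut, and $R$ is the space of reducible ropes.
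\end{defn}

At a cut we have $\xi<t$ before $u$ and $\xi>t$ after $u$, so $\xi'(u)>0$. Choose $u_-<u<u_+$ with $\xi'>0$ on $[u_-,u_+]$. The conditions
\[
 \xi<t\ \text{ on }[0,u_-],\qquad \xi'>0\ \text{ on }[u_-,u_+],\qquad \xi>t\ \text{ on }[u_+,1]
\]
are open in $(r,t)$, and they imply that $t$ is a cut. Thus
\[
 C:=\{(r,t)\in R\times\R\mid t\text{ is a cut of }r\}
\]
is open, and $u$ is a continuous function on $C$.

For an interval $J=[a_J,b_J]$ with $0<a_J<b_J<1$, let $U_J\subset R$ consist of the ropes for which every point of $J$ is a cut. The sets $U_J$ form an open cover of $R$. We fix a locally finite partition of unity $\{\phi_J\}$ on $R$ with $\operatorname{supp}\phi_J\subset U_J$.

\subsection{Long knots as a category}

\begin{defn}
The category $\K$ has $V$ as its space of objects. A non-identity morphism $v\to w$ is a pair $(T,k)$. Here $T>0$, and $k$ is an arc from $(0,v)$ to $(T,w)$ which is parallel to the $x$--axis near its endpoints and has its interior in $(0,T)\times V$. Composition is concatenation, after a translation along the axis. Identity morphisms are adjoined as a separate component of the morphism space. The monoid $\M$ consists of the endomorphisms of $0\in V$.
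\end{defn}

This is the category of \cite[Section~2.2]{MS}: identify $V$ with the open unit disk, and prolong each $k$ by two half-lines.

Let $K$ be the space of ropes $k$ for which $(1,k)\in\M$. This is the space of long knots supported in $(0,1)\times V$. Let $N_p$ be the space of composable $p$--tuples of non-identity morphisms of $\K$, with $N_0=V$. If $(T,k)\colon v\to w$ is such a morphism, the diffeomorphism
\[
 (x,y)\mapsto\bigl(x/T,\ y-v-\chi(x/T)(w-v)\bigr)
\]
carries $k$ to an element of $K$. This gives a homeomorphism
\begin{equation}\label{eq:N}
 N_p\cong V^{p+1}\times(0,\infty)^p\times K^p.
\end{equation}
For $\M$ in place of $\K$, the same holds without the factor $V^{p+1}$.

\subsection{Realizations and classifying spaces}
A \emph{semi-simplicial space} $A_*$ has face maps but no degeneracies. Its realization $\real{A_*}$ is the quotient of $\bigsqcup_pA_p\times\Delta^p$ by the face relations. The nerve of $\K$ is obtained from the semi-simplicial space $N_*$ by freely adjoining degeneracies, because the identities form a separate component and are not composites of non-identities. Therefore
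\[
 B\K=\real{N_*},
\]
and similarly for $\M$. We use the following standard fact.

\begin{lem}[Segal {\cite[Proposition~A.1]{Segal74}}]\label{lem:levelwise}
If a map $A_*\to A'_*$ of semi-simplicial spaces is a homotopy equivalence in each level, then $\real{A_*}\to\real{A'_*}$ is a homotopy equivalence.
\end{lem}

Segal's statement concerns simplicial spaces. It applies here because freely adjoining degeneracies produces good simplicial spaces with the same realizations. The version for weak equivalences is \cite[Theorem~2.2]{ERW}.

\subsection{From reducible ropes to $B\K$}

\begin{defn}
Let $X_p\subset R\times\R^{p+1}$ be the space of tuples $(r;t_0\le\dots\le t_p)$ in which every $t_i$ is a cut of $r$. Let $Y_p\subset X_p$ be the subspace on which the $t_i$ are distinct and straight. Both form semi-simplicial spaces, with the $i$-th face map omitting $t_i$.
\end{defn}

\begin{prop}\label{prop:forget}
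The map $\pi\colon\real{X_*}\to R$ that forgets the cuts is a homotopy equivalence.
\end{prop}

\begin{proof}
Regard a point of $\Delta^p$ as a subdivision of $[0,1]$ into $p+1$ consecutive intervals, and give the $i$-th interval the value $t_i$. The face relations discard intervals of length zero. So a point of $\pi^{-1}(r)$ is a finite subdivision of $[0,1]$ together with a non-decreasing step function on it, whose values are cuts of $r$. Adjacent intervals with equal values are not merged.

Order the intervals $J$ of Section~\ref{ss:notation} lexicographically by $(a_J,b_J)$. Let $g_r$ be the step function that takes, in this order, the value $a_J$ on an interval of length $\phi_J(r)$. By local finiteness, $r\mapsto g_r$ lifts locally to a continuous map into some $X_q\times\Delta^q$. Hence it is a continuous section of $\pi$.

For $f,g\in\pi^{-1}(r)$ and $s\in[0,1]$, put
\[
 H_s(f,g):=
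 \begin{cases}
  f&\text{on }[0,1-s],\\
  \max(f,g)&\text{on }[1-s,1].
 \end{cases}
\]
Its subdivision points are those of $f$, the point $1-s$, and those of $g$ that lie in $[1-s,1]$. This step function is non-decreasing and its values are cuts of $r$. We have $H_0(f,g)=f$ and $H_1(f,g)=H_1(g,f)$. Thus $H_s(f,g_r)$, followed by the reverse of $H_s(g_r,f)$, is a homotopy from the identity of $\real{X_*}$ to $f\mapsto g_{\pi(f)}$.

Continuity can be checked locally on $X_p\times\Delta^p\times[0,1]$, where $g_r$ lifts to $X_q\times\Delta^q$. The possible orderings of $1-s$ and the subdivision points of $f$ and $g_r$ give a finite closed cover. On each of its sets, the formula is visibly a continuous map into a single $X_m\times\Delta^m$.
\end{proof}

\begin{prop}\label{prop:pinch}
The inclusion $Y_p\hookrightarrow X_p$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Give $R\times\R$ the sum of a metric on $R$ and the usual metric on $\R$. For $(r;t_0,\dots,t_p)\in X_p$, let $\delta>0$ be the least distance from a point $(r,t_i)$ to the complement of $C$. Then $\delta$ is continuous on $X_p$, and every $x$ with $|x-t_i|<\delta$ is a cut of $r$. The smooth function
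\[
 \lambda(x):=\prod_{i=0}^p\chi\bigl(|x-t_i|/\delta\bigr)
\]
vanishes within distance $\delta/3$ of each $t_i$, and all its zeros are cuts of $r$. We pinch $r=(\xi,\eta)$ onto the axis by
\[
 r_s:=\bigl(\xi,\ (1-s+s\lambda\circ\xi)\,\eta\bigr),\qquad 0\le s\le1.
\]
A double point of $r_s$, or a zero of its derivative, could only occur over an $x$ that is not a cut of $r$. Over such an $x$ the factor $1-s+s\lambda(x)$ is nonzero, so $r$ would have the same defect. Hence $r_s$ is a rope. It has the same cuts as $r$, and straight cuts remain straight.

Every $x$ with $|x-t_i|<\delta/3$ is a straight cut of $r_1$. Keeping $r_1$ fixed, now move each $t_i$ linearly to $t_i+i\delta/(3p+3)$. This makes the cuts distinct. Together the two motions deform $X_p$ into $Y_p$.
\end{proof}

The two outer pieces of a rope with straight cuts lie, after rescaling, in the following space.

\begin{lem}\label{lem:W}
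Let $W$ be the space of ropes $(\xi,\eta)$ such that $\xi(u)>0$ for all $u>0$ and $\eta$ vanishes near $u=0$. Then $W$ is contractible.
\end{lem}

\begin{proof}
For $r=(\xi,\eta)\in W$ and $0<s\le1$, put
\[
 \xi_s(u):=\frac{\xi(su)}{\xi(s)},\qquad
 r_s(u):=\bigl(\xi_s(u),\ \eta(su)-\chi(\xi_s(u))\,\eta(s)\bigr).
\]
This is the image of the arc $r|_{[0,s]}$ under the diffeomorphism
\[
 (x,y)\mapsto\bigl(x/\xi(s),\ y-\chi(x/\xi(s))\,\eta(s)\bigr).
\]
It belongs to $W$, and $r_1=r$. Since $r$ is an immersion and $\eta'(0)=0$, we have $\xi'(0)>0$. So $\xi(u)=u\,\mu(u)$, where $\mu(u)=\int_0^1\xi'(\theta u)\,d\theta$ is smooth, positive on $[0,1]$, and continuous in $r$. The expression $\xi_s(u)=u\,\mu(su)/\mu(s)$ shows that $(r,s)\mapsto r_s$ extends continuously to $s=0$, with $r_0(u)=(u,0)$.
\end{proof}

Given $(r;t_0<\dots<t_p)\in Y_p$, the part of $r$ in the slab $[t_{i-1},t_i]\times V$ is, after translation, an element of $\M$ with $T=t_i-t_{i-1}$. Listing these parts defines a map
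\[
 F\colon Y_p\to N_p,
\]
which for $p=0$ is constant at $0\in V$. Omitting an inner cut composes two neighbouring parts, and omitting an outer cut drops a part. So $F$ is semi-simplicial.

\begin{prop}\label{prop:cut}
The map $F\colon Y_p\to N_p$ is a homotopy equivalence. The same is true with $\M$ in place of $\K$.
\end{prop}

\begin{proof}
The cuts divide $r$ into $p$ inner pieces and two outer pieces. Rescale each piece affinely in the $x$--direction, reversing the leftmost one, so that it becomes a rope starting at a cut. The inner pieces become elements of $K$, and the outer ones become elements of $W$. Conversely, any such pieces glue to a rope with straight cuts at the $t_i$, since their interiors lie in disjoint regions and they run along the axis near the junctions. Cutting is continuous because the crossing parameters are continuous on $C$. Gluing is continuous because the arc length parametrizations agree to all orders at the junctions. Hence
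\[
 Y_p\cong\{0<t_0<\dots<t_p<1\}\times W^2\times K^p.
\]
In terms of this homeomorphism and \eqref{eq:N}, the map $F$ is the product of $\id_{K^p}$ with a map
\[
 \{0<t_0<\dots<t_p<1\}\times W^2\to V^{p+1}\times(0,\infty)^p.
\]
The source of this map is contractible by Lemma~\ref{lem:W}, and so is the target. For $\M$, omit the factor $V^{p+1}$.
\end{proof}

\begin{thm}\label{thm:R=BK}
The maps
\[
 R\xleftarrow{\ \pi\ }\real{X_*}\hookleftarrow\real{Y_*}\xrightarrow{\ F\ }B\K
\]
are homotopy equivalences, and so is $F\colon\real{Y_*}\to B\M$.
\end{thm}

\begin{proof}
The first map is treated in Proposition~\ref{prop:forget}. For the others, apply Lemma~\ref{lem:levelwise} to Propositions~\ref{prop:pinch} and \ref{prop:cut}.
\end{proof}

\section{Short ropes}

\subsection{Short ropes are reducible}
Let $\Bu$ be the space of (unparametrized) ropes of length less than $1+\epsilon$. By Section~\ref{ss:notation} we have $B_\epsilon\cong\Bu\times\Diff$, so the projection $B_\epsilon\to\Bu$ is a homotopy equivalence. The next fact is also used in \cite{Mostovoy} and \cite{MS}.

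\begin{lem}\label{lem:short}
A rope of length less than $3$ has a cut. Hence $\Bu\subset R$ for $0<\epsilon\le2$.
\end{lem}

\begin{proof}
By Sard's theorem, almost every $t\in(0,1)$ is a regular value of $\xi$. Such a $t$ has an odd number of preimages, because $\xi(0)<t<\xi(1)$. If $r$ has no cut, this number is at least $3$, and therefore
\[
 l(r)\ge\int_0^1|\xi'(u)|\,du=\int_{\R}\#\xi^{-1}(t)\,dt\ge3.\qedhere
\]
\end{proof}

\subsection{Tightening reducible ropes}

\begin{thm}\label{thm:tighten}
For $0<\epsilon\le2$, the inclusion $\Bu\hookrightarrow R$ is a homotopy equivalence.
\end{thm}

\begin{proof}
For $r=(\xi,\eta)\in R$, put
\[
 h_r(x):=\sum_J\phi_J(r)\,\chi\Bigl(\frac{x-a_J}{b_J-a_J}\Bigr).
\]
This function is smooth and non-decreasing, it fixes $0$ and $1$, and it depends continuously on $r$. Its derivative is nonzero only at cuts of $r$, and $\xi'>0$ over a cut. So $h_r\circ\xi$ is non-decreasing, and the path $(h_r\circ\xi,0)$ has length exactly $1$. Define
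\[
 r_s:=(1-s)\,(\xi,\eta)+s\,(h_r\circ\xi,0),\qquad 0\le s<1.
\]
This is the image of $r$ under the diffeomorphism
\[
 (x,y)\mapsto\bigl((1-s)x+s\,h_r(x),\ (1-s)y\bigr),
\]
which fixes the endpoints of $r$ and permutes the planes $x=t$. Hence $r_s\in R$. The triangle inequality gives $l(r_s)\le(1-s)\,l(r)+s$, that is,
\[
 l(r_s)-1\le(1-s)\bigl(l(r)-1\bigr).
\]
Let $s$ run from $0$ to $l(r)/(l(r)+\epsilon)$. The length never exceeds $l(r)$, and at the end
\[
 l(r_s)-1\le\epsilon\,\frac{l(r)-1}{l(r)+\epsilon}<\epsilon.
\]
This deforms $R$ into $\Bu$.
\end{proof}

Combining this with Theorem~\ref{thm:R=BK} proves Theorem~\ref{thm:main}:

\begin{cor}\label{cor:main}
For $0<\epsilon\le2$, all the maps in
\[
 B_\epsilon\longrightarrow\Bu\hookrightarrow R\longleftarrow\real{X_*}\hookleftarrow\real{Y_*}\longrightarrow B\K
\]
are homotopy equivalences, and $B\K$ may be replaced by $B\M$.
\end{cor}

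\begin{rem}
The dimension of $V$ was never used, so the result holds for ropes and long knots in $\R^n$ for every $n\ge3$. The hypothesis $\epsilon\le2$ entered only through Lemma~\ref{lem:short}. It cannot be dropped in $\R^3$, where $B_\epsilon$ is simply connected for $\epsilon>2$ by \cite{Mostovoy}.
\end{rem}

\end{document}
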